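\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal purification of single-photon entanglement from many copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the highest fidelity to which $N$ copies of a dephased single-photon entangled state can be purified without a shared phase reference. Passive linear optics attains it, and auxiliary photons cannot improve it. With their help one can raise the success probability, and we obtain the optimal trade-off between probability and fidelity for large $N$. In particular, local linear optics with auxiliary photons purifies almost deterministically at the smallest possible asymptotic error, even when vacuum and two-photon errors are present.
\end{abstract}

\maketitle

One photon shared between two distant modes, in the state $\psi_\pm=(|1\rangle_A|0\rangle_B\pm|0\rangle_A|1\rangle_B)/\sqrt2$, carries entanglement \cite{VanEnk05} that can be heralded by a single detector click. A large family of quantum repeaters is built on this resource \cite{DLCZ,RMP}. Its weak point is the relative phase of the two terms, which follows every change in the length of the fibers. Phase errors add up under entanglement swapping, so a long chain needs purification \cite{Bennett96}.

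Sangouard, Simon, Coudreau and Gisin \cite{SSCG} showed that two copies can be purified with one beam splitter per party, and their scheme was demonstrated in Ref.~\cite{Salart10}. It halves a small error and succeeds at most half of the time. When it is iterated, the error therefore falls only as the inverse square root of the number of copies consumed. Ref.~\cite{SSCG} proved that empty auxiliary modes do not improve the two-copy fidelity, and left the case of auxiliary photons open. One might expect them to help. They make linear optics universal \cite{KLM}, they protect single-photon entanglement against loss \cite{Sheng13}, and for polarization entanglement linear optics already squares the error \cite{Pan01}.

For more than two copies, the closest results come from other settings. Photon distillation \cite{Marshall22,Saied25,Somhorst26} divides a distinguishability error by $N$ with an $N$-port interferometer, to first order in that error. If both modes of each copy could be brought into one laboratory, the task would become the purification of qubits \cite{CEM} with an unknown phase. For probabilistic operations, Fiur\'a\v{s}ek \cite{Fiurasek04} reduced an equivalent problem to a maximization over one integer. For deterministic operations, Marvian \cite{Marvian20} proved a lower bound of order $1/N$ on the error, and Kazi and Marvian \cite{Kazi25} showed that it is asymptotically tight. These optimal operations act jointly on the two modes, so they are not available to distant parties.

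Here we solve the problem for distant parties and linear optics. Let Alice and Bob hold $N$ copies of
\begin{equation}
\rho=F|\psi_+\rangle\langle\psi_+|+(1-F)|\psi_-\rangle\langle\psi_-|,
\label{rho}
\end{equation}
with $\frac12<F<1$ and visibility $\lambda=2F-1$. We obtain the optimal heralded fidelity $\tilde F_N$ in closed form, together with a passive circuit that attains it. It satisfies
\begin{equation}
\frac{F(1-F)}{\lambda N+2}\le 1-\tilde F_N\le\frac{F(1-F)}{\lambda N-2},
\label{main}
\end{equation}
the upper bound holding for $\lambda N>2$. For large $N$ this is a factor $\lambda$ below the error $F(1-F)/(\lambda^2N)$ of the best deterministic joint operation \cite{Kazi25}. We then show that auxiliary photons make local linear optics as powerful as joint operations, and we determine the optimal error for every exponential rate of success. Finally, we include vacuum and two-photon errors.

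Our optimality statements refer to \textit{phase-insensitive} protocols. These are protocols in which a phase shift of all of Alice's input modes results in the same shift of her output mode, and has no other effect. Local linear optics, photon counting, feed-forward and classical communication all have this property. So does the use of auxiliary states with a definite photon number on each side, or of mixtures of such states, which include lasers with independent unknown phases. The class also contains nonlinear and joint operations. It excludes a phase reference shared by the parties \cite{BRS}.

We begin with the passive protocol. Label the basis states of the copies by strings $x\in\{0,1\}^N$, where $x_i=1$ if photon $i$ is with Alice. Let $|n,k\rangle$ be the normalized symmetric state of $n$ copies in which Alice has $k$ photons. For $0\le k<n$ we write
\[
\alpha=k+1,\qquad\beta=n-k,\qquad t=\lambda^2 .
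\]
Take $n=N$. Each party sends its $N$ modes into a multiport, one output of which is their symmetric combination. This output meets a beam splitter of intensity transmission $T_a$ or $T_b$, and the transmitted modes are kept. The protocol succeeds if Alice finds $\alpha-1$ reflected photons, Bob finds $\beta-1$, and the other ports are empty.

The amplitude for $j$ photons in distinct inputs to leave together in the symmetric mode is $\sqrt{j!/N^j}$, whichever inputs they occupy. (Bunching was used to symmetrize two polarization qubits in Ref.~\cite{Ricci04}.) Summing over $x$, success applies the operator
\begin{equation}
K=\gamma_1|10\rangle\langle n,k+1|+\gamma_0|01\rangle\langle n,k|,
\label{K}
\end{equation}
where $\gamma_1=\kappa\sqrt{\alpha T_a}$, $\gamma_0=\kappa\sqrt{\beta T_b}$ and
\[
\kappa^2=\frac{N!}{N^N}(1-T_a)^{\alpha-1}(1-T_b)^{\beta-1}.
\]

We now evaluate Eq.~(\ref{K}) on $\rho^{\otimes n}$ for arbitrary $n$ and $k$. The matrix element of $\rho^{\otimes n}$ between strings at Hamming distance $d$ is $2^{-n}\lambda^d$. Counting the strings at each distance gives
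\begin{align*}
r_k&\equiv\langle n,k|\rho^{\otimes n}|n,k\rangle=2^{-n}\sum_i\binom ki\binom{n-k}{i}t^i,\\
c_k&\equiv\langle n,k|\rho^{\otimes n}|n,k+1\rangle=2^{-n}\sqrt{\alpha\beta}\,H/\lambda,
\end{align*}
with
\begin{equation}
H(t)=\sum_{i\ge0}\binom{\alpha-1}{i}\binom{\beta-1}{i}\frac{t^{i+1}}{i+1}.
\label{H}
\end{equation}
Let $u=(1-t)H'/H$, where a prime denotes $d/dt$. Pascal's rule and the identity $\binom{\alpha-1}{i+1}=\binom{\alpha-1}{i}(\frac{\alpha}{i+1}-1)$, together with its analogue for $\beta$, give
\begin{equation}
r_k=2^{-n}H(\alpha+u),\qquad r_{k+1}=2^{-n}H(\beta+u).
\label{r}
\end{equation}
The output of Eq.~(\ref{K}) has fidelity at most $(1+g)/2$ with $\psi_+$, where
\begin{equation}
g=\frac{c_k}{\sqrt{r_kr_{k+1}}}=\sqrt{\frac{\alpha\beta}{t(\alpha+u)(\beta+u)}}.
\label{g}
\end{equation}
Equality holds exactly when $K$ is balanced, $\gamma_1\sqrt{r_{k+1}}=\gamma_0\sqrt{r_k}$. The passive protocol can always be balanced by choosing $T_a/T_b$.

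The quantity $(1+g)/2$ is equivalent to the expression that has to be maximized over $k$ in Ref.~\cite{Fiurasek04}. We know of no earlier proof of the location of the maximum for general $n$. We find it by treating $g$ as a function of the noise. The coefficients in Eq.~(\ref{H}) show that
\[
t(1-t)H''+ntH'-\alpha\beta H=0 .
\]
Put $\Delta=g^{-2}-1$, which is positive because $\rho^{\otimes n}$ is positive definite. The last equation becomes
\begin{equation}
(1-t)u'=\frac{\alpha\beta}{t}-(\alpha+u)(\beta+u)=-\frac{\alpha\beta}{t}\Delta.
\label{riccati}
\end{equation}
Differentiating $1+\Delta=t(\alpha+u)(\beta+u)/(\alpha\beta)$ then gives
\begin{equation}
\Delta'=\frac{1+\Delta}{t}-\frac{S\Delta}{1-t},
\label{ode}
\end{equation}
where $S=\alpha+\beta+2u$ satisfies
\begin{equation}
S^2=(\alpha+\beta)^2+4\alpha\beta\left(\frac{1+\Delta}{t}-1\right).
\label{S}
\end{equation}

Now compare two pairs with $\alpha+\beta\ge\hat\alpha+\hat\beta$ and $\alpha\beta>\hat\alpha\hat\beta$. As $t\to0$ one has $\Delta\simeq1/(\alpha\beta t)$, so $\Delta<\hat\Delta$ for small $t$. Suppose that the two curves first meet at some $t<1$. At that point Eq.~(\ref{S}) gives $S>\hat S$, and Eq.~(\ref{ode}) gives $\Delta'<\hat\Delta'$. This is impossible for a curve arriving from below, so $\Delta<\hat\Delta$ for all $0<t<1$. Among all $n\le N$ and all $k$, the function $g$ is therefore largest precisely when $n=N$ and $|\alpha-\beta|\le1$. We call these values of $k$ central, and define
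\begin{equation}
\tilde F_N=\frac{1+g}{2},\quad
\alpha=\Big\lfloor\frac{N+1}2\Big\rfloor,\quad\beta=\Big\lceil\frac{N+1}2\Big\rceil .
\label{FN}
\end{equation}

No phase-insensitive protocol exceeds this value. To see this we use the decomposition of Ref.~\cite{CEM}. The state $\rho^{\otimes N}$ is a mixture of orthogonal blocks, with $n=N,N-2,\dots$. Up to a unitary that preserves Alice's photon number, each block consists of $(N-n)/2$ copies of a two-copy singlet state and the normalized restriction of $\rho^{\otimes n}$ to the symmetric subspace. The blocks with a given $n$ have total weight
\begin{equation}
w_n=b_n\,\frac{2(n+1)}{N+n+2}\,\frac{F^{n+1}-(1-F)^{n+1}}{\lambda F^n}.
\label{w}
\end{equation}
Here $b_n$ is the probability of $(N+n)/2$ successes in $N$ independent trials of success probability $F$. In particular, $b_n/(N+1)\le w_n\le b_nF/\lambda$.

The Choi operator of a phase-insensitive map commutes with the phase shifts. Its Kraus operators can thus be chosen so that each one changes Alice's photon number by a fixed amount. Restrict such an operator to one block, and project its output onto the span of $|10\rangle$ and $|01\rangle$, which can only raise the fidelity. The result has the form of Eq.~(\ref{K}), possibly with one term missing. Its fidelity is at most $(1+g)/2$, or $1/2$ if a term is missing. The full output is a mixture of these contributions, so $\tilde F\le\tilde F_N$.

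For two copies, Eq.~(\ref{FN}) reads
\[
\tilde F_2=\frac12+\frac{\lambda}{\sqrt{2(1+\lambda^2)}},
\]
which is the fidelity of Ref.~\cite{SSCG}. The question left open there has a negative answer: auxiliary photons cannot improve it, and neither can any phase-insensitive nonlinearity.

To obtain Eq.~(\ref{main}), note that for $\alpha\le\beta$
\[
H=\frac{t(1-t)^{\alpha-1}}{\alpha}\,P^{(1,\beta-\alpha)}_{\alpha-1}\!\left(\frac{1+t}{1-t}\right),
\]
and that $H$ is symmetric in $\alpha$ and $\beta$. The zeros of this Jacobi polynomial lie in $(-1,1)$ \cite{Szego}, so the zeros of $H$ are real numbers $-z_j\le0$. By Eq.~(\ref{riccati}),
\[
E\equiv\frac{\Delta}{1-t}=\frac{t}{\alpha\beta}\sum_j\frac{1+z_j}{(t+z_j)^2},
\]
and term by term $|tE'|\le E$. Eq.~(\ref{ode}) can be written as $tSE=1+E-t(1-t)E'$. Hence $tS-2\le1/E\le tS$. From Eq.~(\ref{S}) we have $2\lambda\sqrt{\alpha\beta}\le tS\le\lambda(n+1)/g$, so that
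\[
\frac{(1-t)g}{\lambda(n+1)}\le\frac{1-g^2}{g^2}\le\frac{1-t}{2\lambda\sqrt{\alpha\beta}-2},
\]
provided the last denominator is positive. Let $\epsilon=(1-g)/2$. We use $g^2\cdot4\epsilon\le1-g^2\le4\epsilon$, $g^3\ge1-6\epsilon$, $1-t=4F(1-F)$ and $\lambda+6F(1-F)<2$. This gives, for every $n$ and $k$,
\begin{equation}
\frac{F(1-F)}{\lambda n+2}\le\epsilon\le\frac{F(1-F)}{2\lambda\sqrt{\alpha\beta}-2},
\label{bounds}
\end{equation}
where the lower bound needs no proviso. For central $k$ one has $2\sqrt{\alpha\beta}\ge n$, and Eq.~(\ref{main}) follows.

For odd $N$ the passive protocol is balanced by $T_a=T_b$, so it is optimal without any knowledge of $F$. With $T_a=T_b=1/N$, its success probability is $(F/e)^N$ up to polynomial factors. It is thus mainly of use for small $N$.

For $N=3$ there is a more efficient circuit, based on the tritter that also appears in photon distillation \cite{Marshall22}. Each party has outputs with amplitudes $1/\sqrt3$, $\omega^j/\sqrt3$ and $\omega^{-j}/\sqrt3$ from input $j$, where $\omega=e^{2\pi i/3}$. The first output is kept. Success is one photon in Alice's second output and one in Bob's third, or the reverse. Since the three roots of unity sum to zero, every string with one or two photons at Alice has amplitude $-3^{-3/2}$. Each pattern therefore applies Eq.~(\ref{K}) with $k=1$ and $\gamma_0=\gamma_1=-1/3$, and
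\begin{equation}
\tilde F_3=\frac12+\frac{\lambda(2+\lambda^2)}{2(1+2\lambda^2)},\qquad p=\frac{1+2\lambda^2}{18}.
\label{three}
\end{equation}
For $F=3/4$, the input fidelity in Ref.~\cite{Salart10}, this gives $\tilde F_3=0.875$, compared with $\tilde F_2\approx0.816$.

We now turn to the success probability $p$, and show that local linear optics can match any joint operation. We use the following result of Ref.~\cite{KLM}. For every $\nu$, linear optics with auxiliary photons, counting and feed-forward applies the sign $(-1)^{n_1n_2}$ exactly to two modes holding at most one photon each. The heralded success probability is $\nu^2/(\nu+1)^2$ for every input. Any fixed number of these gates thus succeeds with probability $1-\eta$, with $\eta$ as small as desired. (We pad all branches of a protocol to the same number of gates.) They allow arbitrary operations on dual-rail qubits, i.e. on qubits made of one photon in two local modes.

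The gates cannot rotate $|0\rangle$ into $|1\rangle$ in a single mode, as standard purification would require. They do allow each party to sort its photons,
\begin{equation}
|x\rangle\to|x\rangle_q\,|R_{|x|}\rangle .
\label{sort}
\end{equation}
Here $q$ is a register of dual-rail qubits, $|x|$ is the weight of $x$, and $|R_k\rangle$ is a row of $N$ modes of which the first $k$ hold one photon.

To sort, Alice first copies each $x_i$ into $q$, using a sign gate between two Hadamard gates. Let $\sigma_x$ be a permutation that puts the occupied modes first. Controlled by $q$, she moves the content of input $i$ into an empty mode labeled $(i,j)$, with $j=\sigma_x(i)$, and from there to position $j$ of the row. These moves are controlled swaps between two modes that hold at most one photon in total. Each swap is a Mach-Zehnder interferometer with a sign gate in one arm. The control bits are computed from $q$ and uncomputed afterwards.

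Consider any phase-insensitive operation with a single-photon output. Its Kraus operators can be written as
\[
K_l=|10\rangle\langle\xi_l|+|01\rangle\langle\zeta_l|,
\]
where $\xi_l$ and $\zeta_l$ are supported on strings of weight $k_l+1$ and $k_l$. Both parties sort their photons. As in assisted coherence distillation \cite{Chitambar16}, Alice measures her qubits in the basis $|0\rangle\pm|1\rangle$, and Bob removes the resulting signs. After he flips his qubits, the net effect is
\[
|x\rangle\to|x\rangle_q\,|R_{|x|}\rangle_A|R_{N-|x|}\rangle_B,
\]
with the register $q$ on his side.

Bob now measures $q$ with the POVM elements $\frac12|\xi_l\pm\zeta_l\rangle\langle\xi_l\pm\zeta_l|$. They sum to $\sum_lK_l^\dagger K_l\le1$, and the remainder counts as failure. For an input $\Psi$, the outcome $(l,\pm)$ leaves the rows in the state
\[
\frac{\langle\xi_l|\Psi\rangle|R_{k+1}\rangle|R_{N-k-1}\rangle\pm\langle\zeta_l|\Psi\rangle|R_k\rangle|R_{N-k}\rangle}{\sqrt2},
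\]
with $k=k_l$. Only Alice's mode $k+1$ and Bob's mode $N-k$ differ between the two terms. After a sign correction, these two modes are in the state $K_l\Psi/\sqrt2$. (If $k=-1$ or $k=N$, the output is a product state and is prepared directly.) Adding the two signs, the operation is reproduced exactly, apart from the factor $1-\eta$ in its probability.

This determines how often the fidelity $\tilde F_N$ can be reached. By the strict comparison above, every Kraus operator must then be balanced, with $n=N$ and central $k$. Each such operator draws half of its probability from $|N,m\rangle$, where $m=\lfloor N/2\rfloor$. Hence
\begin{equation}
p\le p_N=2r_m=2^{1-N}\sum_i\binom mi\binom{N-m}{i}\lambda^{2i}.
\label{pN}
\end{equation}
For odd $N$, equality holds with $\gamma_0=\gamma_1=1$. For even $N$, one uses both $k=m-1$ and $k=m$, with coefficient $1/\sqrt2$ for $|N,m\rangle$ and $\sqrt{r_m/(2r_{m-1})}$ for its neighbors. This is allowed because Eq.~(\ref{r}) gives $r_m/r_{m-1}\le(m+1)/m\le2$. Local linear optics therefore approaches $p_N$. For two copies $p_2=F^2+(1-F)^2$, whereas Ref.~\cite{SSCG} obtains $p_2/(1+p_2)$ at the same fidelity.

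For large $N$ we can give the whole trade-off. Let $\epsilon_N(p)$ be the infimum of $1-\tilde F$ over protocols that succeed with probability at least $p$. For $\mu=2G-1$, define
\[
I(\mu)=G\ln\frac GF+(1-G)\ln\frac{1-G}{1-F}.
\]
Then for every $r>0$,
\begin{equation}
\lim_{N\to\infty}N\epsilon_N(e^{-rN})=\frac{F(1-F)}{\lambda\mu},
\label{tradeoff}
\end{equation}
where $\mu\in(\lambda,1]$ solves $I(\mu)=\min\{r,-\ln F\}$. This holds both for local linear optics and for all phase-insensitive operations.

The proof rests on selecting large values of $n$, as in estimation with abstention \cite{Gendra12}. Let $\mu'>\mu$. By Eq.~(\ref{w}) and the Chernoff bound, the blocks with $n>\mu'N$ have weight $o(e^{-rN})$, so they supply a vanishing fraction of the successes. All other blocks have error at least $F(1-F)/(\lambda\mu'N+2)$ by Eq.~(\ref{bounds}). Conversely, let $\lambda<\mu'<\mu$ and select an allowed $n=\mu'N+O(1)$, which has weight $e^{-NI(\mu')-o(N)}$. In each such block apply the optimal $n$-copy operation. It succeeds with conditional probability at least $2/(n+1)$, since by Eq.~(\ref{r}) the central $r_k$ is the largest. Its error is at most $F(1-F)/(\lambda n-2)$. Letting $\mu'\to\mu$ in both arguments proves Eq.~(\ref{tradeoff}).

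We next treat success probabilities that do not vanish, and include the other errors that occur in repeaters. Let each copy be
\begin{equation}
\varrho=q_0|00\rangle\langle00|+q_1\rho+q_2|11\rangle\langle11| .
\label{varrho}
\end{equation}
By the partial transposition criterion \cite{PPT}, this state is entangled exactly when $\lambda^2q_1^2>4q_0q_2$. We show that, whenever it is entangled, local linear optics achieves
\begin{equation}
1-\tilde F=\frac{F(1-F)}{\lambda^2q_1N}\,\big[1+O(N^{-1/3})\big]
\label{neardet}
\end{equation}
with $p=1-O(N^{-1/3})$. Here $\tilde F$ is the fidelity of the entire output, with no later post-selection on the presence of a photon. We also show that no phase-insensitive protocol with $p$ bounded away from zero has a smaller leading coefficient. The case $q_1=1$ is the limit $r\to0$ of Eq.~(\ref{tradeoff}), and agrees with the joint optimum of Ref.~\cite{Kazi25}.

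The state $\varrho^{\otimes N}$ is a mixture of the same blocks as before, accompanied by copies in the Fock states $|00\rangle$ and $|11\rangle$. By Eq.~(\ref{w}), the weight of $n$ is at most $F/\lambda$ times the probability that a sum of $N$ independent variables equals $n$. These variables take the values $0,\pm1$ and have mean $\lambda q_1$. Hoeffding's inequality shows that $n$ is concentrated at $\lambda q_1N$. The lower bound in Eq.~(\ref{bounds}) then proves the claimed optimality.

The value of $k$ within a block is concentrated too. The zeros of $H$ give $u\le n(1-t)/t$, so $\alpha+u\le n/t$. For $k\ge n/2$, Eq.~(\ref{r}) then yields
\[
r_{k+1}/r_k\le1-t(2k+1-n)/n .
\]
Multiplying these ratios, and using $r_k=r_{n-k}$, gives a Gaussian tail. Apart from a weight $e^{-\Omega(N^{1/3})}$, we may therefore assume
\begin{equation}
|n-\lambda q_1N|\le N^{2/3},\qquad|k-n/2|\le N^{2/3}.
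\label{typical}
\end{equation}

The protocol first sets aside $\lceil\sqrt N\rceil$ pairs of copies, a loss absorbed in Eq.~(\ref{typical}). For each pair, both parties use the gates above to test nondestructively whether they hold exactly one photon. If so, they share two dual-rail qubits with Bell-state fidelity
\[
\frac{q_1^2(1+\lambda^2)}{2q_1^2+8q_0q_2}>\frac12 .
\]
A fixed number of recurrence steps followed by hashing \cite{Bennett96,BDSW} produces $\Omega(\sqrt N)$ dual-rail Bell pairs, with error $e^{-\Omega(\sqrt N)}$. They will be used for teleportation. The remaining copies, whose number we again call $N$, are sorted on both sides as in Eq.~(\ref{sort}).

On the two registers consider $J=\sum_i|01\rangle\langle10|_i$. In every block $J|n,k+1\rangle=\sqrt{\alpha\beta}\,|n,k\rangle$. The partial isometry $V$ in the polar decomposition of $J$ is thus the shift $|n,k+1\rangle\to|n,k\rangle$.

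Although $V$ is a joint operation, it needs little communication. As in Ref.~\cite{BCW}, let an index register in a uniform superposition of $i=1,\dots,N$ visit both parties. Each party writes its $i$th bit into a flag qubit and then flips that bit. The block of this unitary $U$ in which the flags read $(1,0)$ and the index is still uniform equals $J/N$.

We now apply the singular vector transformation theorem \cite{QSVT}. Given a matrix as a block of a unitary $U$, it implements the polar isometry of that matrix, up to error $\eta$ on singular vectors with singular value at least $\delta$. It takes $O(\delta^{-1}\log\eta^{-1})$ uses of $U$, of $U^\dagger$, and of gates on the ancillas that select the block. By Eq.~(\ref{typical}) we can take $\delta=\lambda q_1/4$. Teleporting the index, the flags and a few further qubits back and forth thus implements a controlled $V$ with error $O(N^{-2})$, at a cost of $O(\log^2N)$ Bell pairs.

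The parties apply $V$ controlled by a qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$. They measure the weights $s_A$ and $s_B$ of their registers, and measure the control in the basis $|0\rangle\pm|1\rangle$. They keep mode $s_A+1$ of Alice's row and mode $s_B$ of Bob's row, and correct the sign. In each block this applies Eq.~(\ref{K}) with $\gamma_0=\gamma_1$ and $\beta-\alpha=s_B-s_A-1$.

It remains to balance the output. Write $r_{k+1}/r_k=e^{2\theta}$. Eqs.~(\ref{r}) and (\ref{g}) give
\[
2\sinh\theta=\lambda g\,(\beta-\alpha)/\sqrt{\alpha\beta}.
\]
The parties do not know $n$, but they know
\[
\hat\theta=(s_B-s_A-1)/(q_1N).
\]
By Eqs.~(\ref{bounds}) and (\ref{typical}), $\hat\theta=O(N^{-1/3})$ and $\theta-\hat\theta=O(N^{-2/3})$. One party attenuates its output by the amplitude factor $e^{-|\hat\theta|}$, Alice if $\hat\theta>0$ and Bob otherwise, and checks that no photon was reflected. This succeeds with probability $1-O(N^{-1/3})$ and leaves the fidelity
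\[
\frac12+\frac{g}{2\cosh(\theta-\hat\theta)}=\frac{1+g}2-O(N^{-4/3}).
\]
Since $2\sqrt{\alpha\beta}=\lambda q_1N[1+O(N^{-1/3})]$, Eq.~(\ref{bounds}) now gives Eq.~(\ref{neardet}). To leading order, vacuum and two-photon errors cost only the copies that they occupy, all the way to the separability boundary.

The protocols with auxiliary photons need large circuits with feed-forward, and they serve mainly to establish the limits. The three-copy protocol of Eq.~(\ref{three}) needs only three indistinguishable photons and two fixed tritters. As in Ref.~\cite{SSCG}, uniform loss adds a vacuum component to its output and leaves the single-photon component unchanged, because the latter accounts for all the photons. We have assumed perfect mode overlap throughout.

The third copy makes a qualitative difference in a repeater with ideal operations. Entanglement swapping changes the visibility from $\lambda$ to $\lambda^2$. One subsequent two-copy purification restores at most $\sqrt2\lambda^2/\sqrt{1+\lambda^4}<\lambda$, so the fidelity falls at every level, whatever auxiliary photons are used. One three-copy purification gives $\lambda^2(2+\lambda^4)/(1+2\lambda^4)$. This exceeds $\lambda$ exactly when $\lambda+\lambda^{-1}<(1+\sqrt{13})/2$, i.e. for $F$ above about $0.79$. The fidelity then grows from level to level.

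In conclusion, we have found the optimal purification fidelity for any number of dephased single-photon entangled states, and a passive circuit that reaches it. Without a shared phase reference the error cannot fall faster than $1/N$. With auxiliary photons, distant parties using linear optics do as well as any joint phase-insensitive operation. We leave open whether fixed interferometers without auxiliary photons can achieve an error of order $1/N$, at fixed $F$, with a success probability that does not vanish.

\end{document}
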